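\documentclass[12pt, letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, mathtools}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ic}{\mathcal{I}}

\title[A Short Proof for the Random Billiard Walk]{One Corrector Suffices: A Short Proof of the Invariance Principle for the Random Billiard Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the \emph{random billiard walk}, each hyperplane of an affine Coxeter arrangement is a mirror that reflects an incoming laser with probability $p$. Carpenter proved that for every initial direction the walk rescales to a nondegenerate isotropic Brownian motion, whose variance is continuous on fully irrational directions. We give a short proof of these results. Adding its expected future displacement to the laser's position produces an exact martingale at bounded distance from the walk. Two telescoping sums then give a formula for the variance and an explicit positive lower bound.
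\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Random Billiard Walk}

Place a mirror on every hyperplane of the Coxeter arrangement of an irreducible affine Weyl group acting on $\RR^d$. The lines of the triangular tiling of the plane are an example. Fire a laser at unit speed from a point $L_0$ in a direction $b\in S^{d-1}$. Whenever it arrives at a mirror, at a time $t>0$, toss a fresh coin: with probability $p\in(0,1)$ the laser bounces off, and otherwise it passes through. Its position $(L_t)_{t\ge0}$ is the \emph{random billiard walk}. As in \cite{DJM25, Car25}, it is part of the model that the laser never arrives at two mirrors at once.

\subsection{Background and Context}

The model is due to Defant, Jiradilok and Mossel \cite{DJM25}. They encoded it by random subwords of a deterministic word, and proved a central limit theorem when that word is periodic, which is the case for rational $b$. Carpenter \cite{Car25} treated all directions and obtained the functional limit. His proof, the only earlier one we know of, has five stages after an initial mixing estimate:
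\begin{itemize}
\item a lower bound on the variance, from finite quotients and approximate superadditivity;
\item uniform frequencies for patterns in the word, from return maps;
\item a term-by-term analysis of the covariance matrix;
\item convergence of all higher moments, for the central limit theorem;
\item an approximate martingale built from long and short blocks, for the functional limit.
\end{itemize}

We construct an exact martingale instead. This removes the last two stages, and reduces the first three to two telescoping sums, one ergodic average and one second-moment bound.

The tools are classical. Correcting a process to make it a martingale is Gordin's method \cite{Gor69}; see \cite{Tot86} for martingale methods applied to persistent random walks. Our variance formula is of Green--Kubo type, and our lower bound is an analogue of the harmonic mean bound in homogenization. From \cite{Car25} we keep three ideas: exponential mixing on the finite Weyl group, isotropy by averaging over that group, and the use of the Kronecker--Weyl theorem. Related limit theorems for random Euclidean motions and random changes of direction go back to Tutubalin \cite{Tut67} and Gorostiza \cite{Gor73}. No result of \cite{Car25} or \cite{DJM25} is assumed.

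\subsection{Main Results}

Let $\Ic\subseteq S^{d-1}$ be the set of \emph{fully irrational} directions, those whose coordinates in a basis of the coroot lattice $Q^\vee$ satisfy no nontrivial rational linear relation. With $\Phi$ denoting the root system, put
\[
\Phi_b:=\{\alpha\in\Phi:\langle\alpha,b\rangle>0\},\qquad \kappa:=\sum_{\alpha\in\Phi_b}\langle\alpha,b\rangle>0 .
\]
We will see that $\kappa$ is the rate at which the laser meets mirrors. The next two statements are Theorems 1.1 and 1.2 of \cite{Car25}, with an explicit lower bound added.

\begin{theorem}\label{thm:clt}
For any $L_0\in\RR^d$, $b\in S^{d-1}$ and $p\in(0,1)$, the law of $L_t/\sqrt t$ tends to $\mathcal N(0,\sigma^2I_d)$ as $t\to\infty$, for some
\[
\sigma^2\ \ge\ \frac{1-p}{p\,d\,\kappa}\ >\ 0 .
\]
When $b\in\Ic$, the number $\sigma^2$ does not depend on $L_0$, and the resulting function of $(b,p)\in\Ic\times(0,1)$ is continuous.
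\end{theorem}

\begin{theorem}\label{thm:fclt}
With the same $\sigma^2$, the paths $t\mapsto n^{-1/2}L_{nt}$ converge in law in $C([0,1],\RR^d)$ to Brownian motion with covariance $\sigma^2I_d$.
\end{theorem}

\subsection{Roadmap}

Section~\ref{sec:prelim} writes the laser's velocity in terms of a product of independent random reflections, and Section~\ref{sec:mixing} shows that this product becomes uniform exponentially fast. A laser fired from $y$ therefore has a bounded expected total displacement $h(y)$. Section~\ref{sec:martingale} uses $h$ to build the martingale and to compute its growth. Section~\ref{sec:ergodic} averages $h$ along a line, and Section~\ref{sec:proof} concludes.

\section{Preliminaries and Background}\label{sec:prelim}

Constants in $O(\cdot)$ are deterministic and depend only on $\Phi$, $b$ and $p$. We write $x:=L_0$.

\subsection{Affine Weyl Groups}

Let $\Phi$ be an irreducible reduced crystallographic root system spanning $\RR^d$. The mirrors are the hyperplanes
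\[
H_\alpha^k:=\{y\in\RR^d:\langle\alpha,y\rangle=k\},\qquad \alpha\in\Phi,\ k\in\ZZ .
\]
Let $r_\alpha$ be the reflection in $H^0_\alpha$, and let $W$ be the group generated by the $r_\alpha$. We use three standard facts \cite[Ch.~VI, \S\S1--2]{Bou02}.
\begin{itemize}
\item $W$ is finite, permutes $\Phi$, and preserves no subspace other than $0$ and $\RR^d$.
\item The reflection in any mirror permutes the mirrors.
\item The vectors $2\alpha/\|\alpha\|^2$ generate a full-rank lattice $Q^\vee$, on which every $\langle\alpha,\cdot\rangle$ takes integer values.
\end{itemize}
By the last fact, translations by $Q^\vee$ permute the mirrors, and no root is orthogonal to a fully irrational direction.

If $u$ is uniform on $W$ and $v\in\RR^d$, then
\begin{equation}\label{eq:average}
\EE[uv]=0,\qquad \EE\big[(uv)(uv)^\top\big]=\tfrac1d\|v\|^2I_d .
\end{equation}
Indeed, the first mean is fixed by every $r_\alpha$, so it is orthogonal to every root. The second is a symmetric matrix of trace $\|v\|^2$ commuting with $W$. Its eigenspaces are $W$-invariant, so it is scalar.

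\subsection{Two Classical Limit Theorems}

\begin{theorem}[Martingale invariance principle]\label{thm:mart}
Let $(M_n,\Fc_n)_{n\ge0}$ be a martingale in $\RR^d$, with $M_0$ deterministic and with increments $Z_n=M_n-M_{n-1}$ bounded by a constant. Suppose that
\[
\frac1n\sum_{k=1}^n\EE\big[Z_kZ_k^\top\mid\Fc_{k-1}\big]
\]
converges in probability to a deterministic matrix $\Sigma$. Extend $M$ to real times by linear interpolation. Then for any $a>0$, the paths $t\mapsto n^{-1/2}M_{ant}$ converge in law in $C([0,1],\RR^d)$ to Brownian motion with covariance $a\Sigma$.
\end{theorem}

This is \cite[Theorem~2.1(ii)]{Whi07} applied to $n^{-1/2}(M_{\lfloor ant\rfloor}-M_0)$, which is uniformly within $O(n^{-1/2})$ of the corresponding interpolated path.

\begin{theorem}[Kronecker--Weyl]\label{thm:kw}
Let $V$ be the smallest subspace that contains $b$ and is spanned by vectors of $Q^\vee$. Give the torus $\TT_b:=V/(V\cap Q^\vee)$ its Haar probability measure. If $f\colon\TT_b\to\RR$ is bounded, Borel, and continuous at almost every point, then
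\[
\frac1T\int_0^Tf(tb)\,dt\ \xrightarrow[T\to\infty]{}\ \int_{\TT_b}f(z)\,dz .
\]
\end{theorem}

By minimality of $V$, the coordinates of $b$ in a basis of $V\cap Q^\vee$ are rationally independent. So for continuous $f$ this is the usual statement \cite[Ch.~1, \S9]{KN74}, and the mapping theorem \cite[Theorem~2.7]{Bil99} gives the general case. Note that $V=\RR^d$ when $b\in\Ic$.

\subsection{Unfolding the Random Billiard Walk}

For $y\in\RR^d$, the straight line $t\mapsto y+tb$ crosses the mirror $H_\alpha^k$ at time
\[
\tau_\alpha^k:=\frac{k-\langle\alpha,y\rangle}{\langle\alpha,b\rangle},\qquad \alpha\in\Phi_b,\ k\in\ZZ .
\]
This lists each mirror not parallel to $b$ exactly once.

\begin{definition}
Write down a letter $r_\alpha$ for each crossing with $0<\tau_\alpha^k\le t$, from left to right in order of time. Break ties using a fixed ordering of $\Phi$. Keep each letter of this word independently with probability $p$, and let $U(y,t)\in W$ be the product of the kept letters.
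\end{definition}

The law of $U(y,t)$ is unchanged when $y$ is translated by $Q^\vee$. Cutting the word at time $s$ gives
\begin{equation}\label{eq:split}
U(y,s+t)\overset{\text{law}}{=}U(y,s)\,U(y+sb,t),\qquad\text{with independent factors.}
\end{equation}

Now take $y=x$. Let $t_0:=0$, let $t_1<t_2<\cdots$ be the positive crossing times, and let $r_1,r_2,\dots$ be the letters. Let $\eta_n$ equal $1$ if the laser bounces at its $n$-th encounter, and $0$ otherwise. Put
\[
U_n:=r_1^{\eta_1}\cdots r_n^{\eta_n},\qquad \Fc_n:=\sigma(\eta_1,\dots,\eta_n).
\]

\begin{lemma}\label{lem:unfold}
The line $x+tb$ crosses exactly one mirror at each time $t_n$ with $n\ge1$, and $t_n=n/\kappa+O(1)$. The laser's velocity on $(t_{n-1},t_n)$ is $U_{n-1}b$.
\end{lemma}

\begin{proof}
Suppose that just after time $t_{n-1}$ the laser follows the path $g(x+tb)$, where $g$ is an isometry that permutes the mirrors and has linear part $U_{n-1}$. For $n=1$ this holds with $g$ the identity. The next encounter then occurs at time $t_n$, with the $g$-images of the mirrors that the line crosses at that time. By our standing assumption, the line crosses only one. If $\rho$ is the reflection in it, then $g\rho g^{-1}$ is the reflection in its image. So the laser continues along $g\rho^{\eta_n}(x+tb)$, which completes the induction.

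Each $\alpha\in\Phi_b$ contributes $\langle\alpha,b\rangle t_n+O(1)$ crossings in $(0,t_n]$, so $n=\kappa t_n+O(1)$.
\end{proof}

\section{The Direction Is Forgotten Exponentially Fast}\label{sec:mixing}

We use Doeblin's classical minorization argument.

\begin{prop}\label{prop:mixing}
There is $c=c(b,p)>0$, continuous at each point of $\Ic\times(0,1)$, such that
\[
\sum_{w\in W}\Big|\Prob[U(y,t)=w]-\frac1{|W|}\Big|\le4e^{-ct}\qquad\text{for all }y\in\RR^d,\ t\ge0 .
\]
\end{prop}

\begin{proof}
We first check that the $r_\alpha$ with $\alpha\in\Phi_b$ generate $W$. The span of $\Phi_b$ is preserved by every $r_\beta$: either it contains $\beta$, or $\beta\perp b$ and $r_\beta$ permutes $\Phi_b$. Hence this span is $\RR^d$. Given a root $\beta\perp b$, we can therefore choose $\alpha\in\Phi_b$ not orthogonal to $\beta$. Then $\gamma:=r_\alpha\beta$ is not orthogonal to $b$, so $r_\beta=r_\alpha r_\gamma r_\alpha$ is a product of our generators.

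It follows that each $w\in W$ is a product of at most $|W|$ of these generators. Set
\[
\ell:=\frac{|W|}{\min_{\alpha\in\Phi_b}\langle\alpha,b\rangle},\qquad \delta:=\min(p,1-p)^{\kappa\ell+|\Phi|}\le\frac12,\qquad c:=\frac\delta\ell .
\]
Cut $(0,\ell]$ into $|W|$ equal half-open intervals. Every generator occurs as a letter in each of them, so some choice of kept letters gives $U(y,\ell)=w$. There are at most $\kappa\ell+|\Phi|$ letters, so this choice has probability at least $\delta$. Thus we can sample $U(y,\ell)$ by drawing from the uniform law with probability $\delta$, and from some other law otherwise.

By \eqref{eq:split}, $U(y,t)$ is a product of independent factors, of which $\lfloor t/\ell\rfloor$ can be sampled in this way. A product of independent elements of $W$ is uniform as soon as one factor is. So the sum in the statement is at most $2(1-\delta)^{\lfloor t/\ell\rfloor}\le4e^{-ct}$. Finally, $\Phi_b$ is constant near a fully irrational direction, so $c$ is continuous there.
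\end{proof}

\section{An Exact Martingale and Its Growth Rate}\label{sec:martingale}

\subsection{The Corrector}

Define
\begin{equation}\label{eq:h}
h(y)=h_{b,p}(y):=\int_0^\infty\EE[U(y,s)b]\,ds .
\end{equation}
By \eqref{eq:average} and Proposition~\ref{prop:mixing}, the integrand has norm at most $4e^{-cs}$. So $h$ is a $Q^\vee$-periodic Borel function with $\|h\|\le4/c$. The vectors
\[
h_n:=h(x+t_nb),\qquad v_n:=h_n-r_nh_n
\]
are deterministic and bounded, and they satisfy $r_n^{\eta_n}h_n=h_n-\eta_nv_n$.

Let $t_{n-1}\le t<t_n$. Starting from $y=x+tb$, the first crossing occurs at $s=t_n-t$. The part of the integral \eqref{eq:h} before this crossing is $(t_n-t)b$. By \eqref{eq:split}, the part after it is $\EE[r_n^{\eta_n}]h_n$. Therefore
\begin{equation}\label{eq:key}
h(x+tb)=(t_n-t)b+h_n-pv_n\qquad(t_{n-1}\le t<t_n).
\end{equation}
In particular,
\begin{equation}\label{eq:rec}
h_{n-1}=(t_n-t_{n-1})b+h_n-pv_n .
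\end{equation}

\begin{prop}\label{prop:mart}
The process $M_n:=L_{t_n}+U_nh_n$ is an $(\Fc_n)$-martingale, with increments
\[
Z_n=(p-\eta_n)\,U_{n-1}v_n .
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:unfold} and then \eqref{eq:rec},
\[
M_n-M_{n-1}=U_{n-1}\big((t_n-t_{n-1})b+h_n-\eta_nv_n-h_{n-1}\big)=(p-\eta_n)U_{n-1}v_n .
\]
The coin $\eta_n$ has mean $p$ and is independent of $\Fc_{n-1}$.
\end{proof}

\subsection{Two Telescoping Sums}

The total variance of the first $n$ increments is
\[
S_n:=p(1-p)\sum_{k=1}^n\|v_k\|^2 .
\]
Following $h$ along the line bounds $S_n$ from below, and following $\|h\|^2$ evaluates it.

\begin{prop}\label{prop:growth}
We have
\[
\liminf_{n\to\infty}\frac{S_n}{t_n}\ge\frac{1-p}{p\,\kappa}\qquad\text{and}\qquad S_n=2\int_0^{t_n}\langle b,h(x+tb)\rangle\,dt+O(1).
\]
\end{prop}

\begin{proof}
Summing \eqref{eq:rec} gives $p(v_1+\dots+v_n)=t_nb+h_n-h_0$. By Cauchy--Schwarz,
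\[
S_n\ge\frac{p(1-p)}n\,\|v_1+\dots+v_n\|^2=\frac{1-p}{p}\cdot\frac{(t_n+O(1))^2}{n}.
\]
Since $t_n/n\to1/\kappa$, the first claim follows.

By \eqref{eq:key}, the function $\|h(x+tb)\|^2$ has derivative $-2\langle b,h(x+tb)\rangle$ on $(t_{k-1},t_k)$. Also $\|h_k-v_k\|=\|r_kh_k\|=\|h_k\|$, so $2\langle h_k,v_k\rangle=\|v_k\|^2$. Hence
\begin{align*}
2\int_{t_{k-1}}^{t_k}\langle b,h(x+tb)\rangle\,dt&=\|h_{k-1}\|^2-\|h_k-pv_k\|^2\\
&=\|h_{k-1}\|^2-\|h_k\|^2+p(1-p)\|v_k\|^2 .
\end{align*}
Summing over $k\le n$ proves the second claim.
\end{proof}

\section{Ergodic Averages of the Corrector}\label{sec:ergodic}

Define the real number
\begin{equation}\label{eq:sigma}
\sigma^2:=\frac2d\int_{\TT_b}\langle b,h(x+z)\rangle\,dz .
\end{equation}

\begin{prop}\label{prop:sigma}
We have $S_n/t_n\to d\sigma^2$. On $\Ic\times(0,1)$, the number $\sigma^2$ is independent of $x$ and continuous in $(b,p)$.
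\end{prop}

The only point needing care is that $h$ may jump when a crossing appears or two crossings change order. By a \emph{coincidence} we mean one of the countably many equations $\tau_\alpha^k=0$, or $\tau_\alpha^k=\tau_\beta^l$ with $(\alpha,k)\ne(\beta,l)$.

\begin{lemma}\label{lem:cont}
Let $(y_j,b_j,p_j)\to(y,b,p)$, where either $b\in\Ic$ or $(b_j,p_j)=(b,p)$ for all $j$. Suppose that each coincidence holding at $(y,b)$ also holds at every $(y_j,b_j)$. Then $h_{b_j,p_j}(y_j)\to h_{b,p}(y)$.
\end{lemma}

\begin{proof}
For large $j$ we have $\Phi_{b_j}=\Phi_b$ and $c(b_j,p_j)\ge c/2$. Fix $s>0$ that is not a crossing time for $(y,b)$. The segments $y_j+[0,s]b_j$ lie in a compact set, which meets finitely many mirrors. Compare the numbers $0$, $s$, and the crossing times of these mirrors. Strict inequalities at $(y,b)$ persist for large $j$ by continuity, and equalities persist by hypothesis. So for large $j$, the word up to time $s$ is the same for $(y_j,b_j)$ as for $(y,b)$.

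For a fixed word, the mean of the random product is a polynomial in $p$. Hence the integrands in \eqref{eq:h} converge for all but countably many $s$. They are dominated by $4e^{-cs/2}$, so the integrals converge.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sigma}]
Fix $(b,p)$. Each coincidence is an affine equation in $y$, so on the affine space $x+V$ it holds either everywhere or only on a null set. By Lemma~\ref{lem:cont}, the restriction of $h$ to $x+V$ is continuous at each point outside these countably many null sets. Theorem~\ref{thm:kw} thus applies to $f(z)=\langle b,h(x+z)\rangle$, and Proposition~\ref{prop:growth} gives $S_n/t_n\to d\sigma^2$.

Now let $b\in\Ic$. Then $\TT_b=\RR^d/Q^\vee$, so translation invariance removes $x$ from \eqref{eq:sigma}. Distinct roots in $\Phi_b$ are not parallel, so no coincidence holds on all of $\RR^d$, and almost every $y$ satisfies none. If $(b_j,p_j)\to(b,p)$ in $\Ic\times(0,1)$, Lemma~\ref{lem:cont} with $y_j=y$ shows that $h_{b_j,p_j}\to h_{b,p}$ almost everywhere. These functions are eventually bounded by $8/c$, so the integrals \eqref{eq:sigma} converge.
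\end{proof}

\section{Proof of Theorems \ref{thm:clt} and \ref{thm:fclt}}\label{sec:proof}

It remains to see that the variance is shared equally among all directions.

\begin{lemma}\label{lem:cov}
In probability,
\[
\frac1n\sum_{k=1}^n\EE\big[Z_kZ_k^\top\mid\Fc_{k-1}\big]\longrightarrow\frac{\sigma^2}\kappa I_d .
\]
\end{lemma}

\begin{proof}
The symmetric matrices
\[
D_k:=(U_{k-1}v_k)(U_{k-1}v_k)^\top-\tfrac1d\|v_k\|^2I_d
\]
are uniformly bounded, and $D_k$ is $\Fc_{k-1}$-measurable. By Proposition~\ref{prop:mart}, the average in the statement equals
\[
\frac{S_n}{dn}I_d+\frac{p(1-p)}n\sum_{k=1}^nD_k .
\]
The first term tends to $(\sigma^2/\kappa)I_d$, by Proposition~\ref{prop:sigma} and Lemma~\ref{lem:unfold}.

Let $j\le k$. The element $U_{j-1}^{-1}U_{k-1}$ is independent of $\Fc_{j-1}$ and has the law of $U(x+t_{j-1}b,\,t_{k-1}-t_{j-1})$. If it were uniform, then $\EE[D_k\mid\Fc_{j-1}]$ would vanish by \eqref{eq:average}. Since $t_{k-1}-t_{j-1}=(k-j)/\kappa+O(1)$, Proposition~\ref{prop:mixing} gives
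\[
\EE[D_k\mid\Fc_{j-1}]=O\big(e^{-c(k-j)/\kappa}\big),\qquad\text{and hence}\qquad \EE\Tr(D_jD_k)=O\big(e^{-c(k-j)/\kappa}\big).
\]
Summing over $j$ and $k$, the squared Frobenius norm of $D_1+\dots+D_n$ has mean $O(n)$. So the second term tends to $0$ in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:clt} and~\ref{thm:fclt}]
The increments $Z_n$ are bounded. By Lemma~\ref{lem:cov} and Theorem~\ref{thm:mart} with $a=\kappa$, the paths $t\mapsto n^{-1/2}M_{\kappa nt}$ converge to Brownian motion with covariance $\sigma^2I_d$.

Since $h$ is bounded, $t_n=n/\kappa+O(1)$, and the laser has unit speed, we have $M_n=L_{n/\kappa}+O(1)$. The same estimate holds at interpolated times. Hence
\[
\sup_{0\le t\le1}\big\|n^{-1/2}L_{nt}-n^{-1/2}M_{\kappa nt}\big\|=O(n^{-1/2}),
\]
which proves Theorem~\ref{thm:fclt}.

Evaluating the paths at time $1$ and using $\|L_t-L_{\lfloor t\rfloor}\|\le1$ gives the convergence in Theorem~\ref{thm:clt}. Propositions~\ref{prop:growth} and~\ref{prop:sigma} give $d\sigma^2\ge(1-p)/(p\kappa)$, together with the assertions about $\Ic\times(0,1)$.
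\end{proof}

\begin{remark}
As a check, take mirrors at the integers of $\RR$ and $b=1$, so that $\kappa=1$. For $0\le y<1$ we have $h(y)=1-y+\sum_{k\ge1}(1-2p)^k$. Then \eqref{eq:sigma} gives $\sigma^2=(1-p)/p$, the familiar variance of the persistent random walk. The lower bound in Theorem~\ref{thm:clt} is attained in this case.
\end{remark}

\section{Further Directions}

Carpenter \cite{Car25} conjectures that $\sigma^2$ is monotone in $p$, and that it is discontinuous at rational directions. We do not address these conjectures, but \eqref{eq:sigma} turns both into questions about the single function $h$. The second amounts to comparing its averages over closed orbits with those for nearby directions. He also conjectures an invariance principle for a walk that refracts instead of reflecting. Lemma~\ref{lem:unfold} does not apply to that walk, and it would be interesting to know whether it has a bounded corrector.

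\begin{thebibliography}{DJM25}

\bibitem[Bil99]{Bil99} P. Billingsley, \emph{Convergence of Probability Measures}, 2nd ed., Wiley, 1999.

\bibitem[Bou02]{Bou02} N. Bourbaki, \emph{Lie Groups and Lie Algebras, Chapters 4--6}, Springer, 2002.

\bibitem[Car25]{Car25} R. Carpenter, \emph{Taming irrationality: an invariance principle for the random billiard walk}, arXiv:2508.12849, 2025.

\bibitem[DJM25]{DJM25} C. Defant, P. Jiradilok and E. Mossel, \emph{Random subwords and billiard walks in affine Weyl groups}, arXiv:2501.11095, 2025.

\bibitem[Gor69]{Gor69} M. I. Gordin, \emph{The central limit theorem for stationary processes}, Dokl. Akad. Nauk SSSR \textbf{188} (1969), 739--741.

\bibitem[Gor73]{Gor73} L. G. Gorostiza, \emph{An invariance principle for a class of $d$-dimensional polygonal random functions}, Trans. Amer. Math. Soc. \textbf{177} (1973), 413--445.

\bibitem[KN74]{KN74} L. Kuipers and H. Niederreiter, \emph{Uniform Distribution of Sequences}, Wiley, 1974.

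\bibitem[T\'ot86]{Tot86} B. T\'oth, \emph{Persistent random walks in random environment}, Probab. Theory Related Fields \textbf{71} (1986), 615--625.

\bibitem[Tut67]{Tut67} V. N. Tutubalin, \emph{The central limit theorem for random motions of Euclidean space}, Vestnik Moskov. Univ. Ser. I Mat. Mekh. (1967), no.~6, 100--108.

\bibitem[Whi07]{Whi07} W. Whitt, \emph{Proofs of the martingale FCLT}, Probab. Surv. \textbf{4} (2007), 268--302.

\end{thebibliography}

\end{document}
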